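\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\roots}{\boldsymbol{\Delta}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Arithmetic root systems of rank 3 and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Heckenberger's classification of connected
arithmetic root systems of rank 3 over a field of characteristic zero.
The bases of such a system are the triangles of a triangulated sphere.
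If they are grouped along odd reflections, then by Euler's formula one of
the groups has positive total curvature, and this determines the
generalized Dynkin diagram. The same curvature proves that all diagrams in
the list give finite root systems. Neither the classification in rank 2
nor a computer is used.
\end{abstract}

\section{Introduction}

The lifting method of Andruskiewitsch and Schneider \cite{AS98} approaches
pointed Hopf algebras through Nichols algebras. A finite dimensional
Nichols algebra of diagonal type has an arithmetic root system \cite{H06}.
Heckenberger classified these systems in rank 2 \cite{H08}, then in rank 3
\cite{H07}, and on this basis in all ranks \cite{H09}.

The proof in \cite{H07} starts from the list in rank 2 and from the
classification in Cartan type. It compares many subsystems with that list,
in ten lemmata followed by a case analysis of ten steps. Finiteness is
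then checked by calculating a matrix group for each row of the resulting
table. A second approach is due to Wang \cite{Wang}, who works in positive
characteristic. It starts from a base with a ``good neighborhood'', whose
existence is checked by computer from the list of finite Weyl groupoids of
rank 3 in \cite{CH12}. That list is itself the result of a computer
enumeration. Recently Heckenberger and Li \cite{HL} treated the diagrams
whose edge labels generate an infinite group. This leaves out the case of
roots of unity.

Here the main theorem of \cite{H07}, stated below as
Theorem~\ref{t-main}, is proved without any of these classifications.
The only result taken from the theory of Nichols algebras is that every
root is positive or negative. Each base is given a curvature, and the
curvatures add up to 4. Hence some class of bases under odd reflections
has positive curvature. The classes which have to be considered can be
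written down at once, and positivity becomes an inequality between a few
unit fractions. The list follows in four steps. Conversely, one uniform
argument shows that positive curvature implies finiteness.

Several ingredients are known. The use of Euler's formula for line
arrangements goes back to Melchior \cite{Mel}; for Weyl groupoids see
\cite{CH12}. Distributing the Euler characteristic over the faces of a map
is an idea of Lebesgue \cite{Leb}. Odd reflections come from Lie
superalgebras, see \cite{Ser}. The description of rank 2 by triangulated
polygons is due to Cuntz and Heckenberger \cite{CH11}, following Conway
and Coxeter \cite{CC}. The use of planes spanned by non-simple roots is
taken from \cite{H07}, and Lemmata~\ref{l-pairs}, \ref{l-parity} and
\ref{l-triangle} adapt arguments given there. All facts of this kind about
roots are proved again below. What appears to be new is the summation of
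curvature over odd classes, and the use of curvature to prove finiteness
of arithmetic root systems.

Section~\ref{s-ars} contains the definitions and the finiteness criterion,
and Section~\ref{s-two} the few facts needed about planes. The
classification is carried out in Section~\ref{s-three}.

Throughout, $k$ is a field of characteristic 0, and $R_m$ is the set of
primitive $m$-th roots of unity in $k$.

\section{Arithmetic root systems}\label{s-ars}

\subsection{Foundations}

Let $\chi:\Z^3\times\Z^3\to k^*$ be a bicharacter and $E$ a basis of
$\Z^3$. Put
\[
Q(\al)=\chi(\al,\al),\qquad B(\al,\beta)=\chi(\al,\beta)\chi(\beta,\al),
\]
so that $Q(\al+\beta)=Q(\al)Q(\beta)B(\al,\beta)$ and
$B(\al,\al)=Q(\al)^2$. For a basis $F=\{\al_1,\al_2,\al_3\}$ write
$q_i=Q(\al_i)$ and $b_{ij}=B(\al_i,\al_j)$. The \emph{generalized Dynkin
diagram} of $F$ has three vertices labeled $q_i$, and an edge labeled
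$b_{ij}$ between $i\ne j$ whenever $b_{ij}\ne1$. It determines $Q$.
It will be written as
\[
[q_1,b_{12},q_2,b_{23},q_3\mid b_{13}],\qquad\text{or as}\qquad
[q_1,b_{12},q_2,b_{23},q_3]\quad\text{if }b_{13}=1.
\]
A connected diagram is a \emph{triangle} or a \emph{chain}. The notation
$F=[\dots]$ means that $F$ has the indicated diagram. The diagram of two
vectors is written $[q_1,b_{12},q_2]$.

For $q,c\in k^*$ let $m(q;c)$ be the least integer $m\ge0$ such that
$q^mc=1$, or $q^{m+1}=1$ and $q\ne1$, provided that there is one. Put
$m(\al,\beta)=m(Q(\al);B(\al,\beta))$ and $m_{ij}=m(\al_i,\al_j)$. If
$m_{ij}$ exists for both $j\ne i$, then the \emph{reflection} $s_iF$ is
the basis
\[
\al_i'=-\al_i,\qquad \al_j'=\al_j+m_{ij}\al_i\quad(j\ne i).
\]
The bases obtained from $E$ by successive reflections are the objects of
the Weyl groupoid $W_{\chi,E}$. From now on the word \emph{base} refers to
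them. Their elements are the \emph{roots}, and $\roots$ is the set of
roots. The groupoid is \emph{full} if all reflections of all bases are
defined. If it is full and there are only finitely many bases, then
$(\roots,\chi,E)$ is an \emph{arithmetic root system}. It is
\emph{connected} if the diagram of $E$ is connected.

\subsection{Basic results}

One has $m(q;c)=0$ exactly for $c=1$. For $c\ne1$,
\begin{equation}\label{e-small}
\begin{aligned}
m(q;c)=1&\iff q=-1\text{ or }qc=1,\\
m(q;c)\le2&\iff q=-1,\ qc=1,\ q^2c=1,\text{ or }q\in R_3.
\end{aligned}
\end{equation}
Let $\{i,j,l\}=\{1,2,3\}$ and $p_j=q_i^{m_{ij}}b_{ij}$. If $b_{ij}$ is a
power of $q_i$, then $p_j=1$. Otherwise $q_i$ has order $m_{ij}+1$ and
$p_j=b_{ij}/q_i$. Expanding $Q$ and $B$ gives the labels of $s_iF$:
\begin{equation}\label{e-refl}
q_i'=q_i,\qquad q_j'=q_jp_j^{m_{ij}},\qquad b_{ij}'=b_{ij}p_j^{-2},\qquad
b_{jl}'=b_{jl}p_j^{m_{il}}p_l^{m_{ij}}.
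\end{equation}
It follows that $m_{ij}'=m_{ij}$, that $s_is_iF=F$, and that reflections
preserve connectedness. The case $q_i=-1$ occurs most often. Then $s_i$
multiplies the label of each neighbor $j$ by $-b_{ij}$ and inverts the
edges at $i$. If $i$ has two neighbors, it also multiplies $b_{jl}$ by
$b_{ij}b_{il}$.

The following basic fact is due to Heckenberger \cite{H06}; see also
\cite[Theorem 14.2.12 and Section 15.1]{HS}.

\begin{thm}\label{t-pos}
If $W_{\chi,E}$ is full, then the coordinates of any root with respect to
any base are all nonnegative or all nonpositive.
\end{thm}

\subsection{Subsystems of arithmetic root systems}

Let $(\roots,\chi,E)$ be an arithmetic root system. Roots are primitive
vectors, and $\roots=-\roots$. The planes $\al^\perp$, $\al\in\roots$,
divide the dual space of $\R^3$ into chambers. By Theorem~\ref{t-pos}, the
linear forms which are positive on a base $F$ form a chamber, and $s_iF$
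gives the adjacent chamber across $\al_i^\perp$. Hence bases correspond
bijectively to chambers.

Call two roots a \emph{simple pair} if they are distinct elements of one
base.

\begin{lemma}\label{l-pairs}
{\rm(i)} Linearly independent roots $\al,\beta$ form a simple pair if and
only if no root has the form $s\al-t\beta$ with real $s,t>0$. In
particular, two roots which are positive with respect to a base form a
simple pair if neither of their supports contains the other.

{\rm(ii)} For a simple pair $\{\al,\beta\}$ and $j\in\Z$, the vector
$\beta+j\al$ is a root if and only if $0\le j\le m(\al,\beta)$.
\end{lemma}

\begin{proof}
(i) Necessity and the last assertion follow from Theorem~\ref{t-pos}. For
sufficiency choose a linear form $f$ with kernel $H=\R\al+\R\beta$, and a
form $g$ which is positive on $\al$ and $\beta$. For small
$\varepsilon>0$, the form $f+\varepsilon g$ lies in the chamber of a base
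$F$ on which $f\ge0$. By Theorem~\ref{t-pos}, $F\cap H$ spans $H$. Both
$F\cap H$ and $\{\al,\beta\}$ give the extremal rays of the cone generated
by the roots in $H$ on which $g>0$. So they are equal.

(ii) Necessity follows from Theorem~\ref{t-pos} for a base containing the
pair and for its reflection at $\al$. The vectors $\beta$ and
$\beta+m(\al,\beta)\al$ are roots. An intermediate vector $\beta+j\al$
lies in the cone of two consecutive roots $\gamma,\gamma'$ between them.
By (i), $\{\gamma,-\gamma'\}$ is a simple pair, so $\beta+j\al$ is a
nonnegative integral combination of $\gamma$ and $\gamma'$. Both have
positive $\beta$-coordinate, so it equals one of them.
\end{proof}

For a base $F$ let $2n_{ij}$ be the number of roots in $\R\al_i+\R\al_j$.
The \emph{curvature} of $F$ is
\[
\kappa(F)=\frac1{n_{12}}+\frac1{n_{23}}+\frac1{n_{13}}-1 .
\]
The chambers triangulate the unit sphere, and $2n_{ij}$ triangles meet at
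the corner of $F$ belonging to $\{i,j\}$. Thus each triangle contributes
$\sum 1/(2n_{ij})-3/2+1=\kappa(F)/2$ to the Euler characteristic. This
gives
\begin{equation}\label{e-euler}
\sum_F\kappa(F)=4 .
\end{equation}

\subsection{Weyl equivalence and finiteness}

In terms of diagrams, the equivalence relations of \cite{H07} are as
follows. Two pairs $(\chi,E)$ and $(\chi',E)$ are \emph{twist equivalent}
if they have the same diagram up to renumbering. They are \emph{Weyl
equivalent} if the diagram of one arises from that of the other by
reflections and renumbering. Every diagram comes from a bicharacter: set
$\chi(\al_i,\al_j)$ equal to $b_{ij}$, $q_i$, $1$ for $i<j$, $i=j$, $i>j$,
respectively.

\begin{prop}\label{p-finite}
Suppose that $W_{\chi,E}$ is full and that its bases have only finitely
many diagrams $\cD$. Suppose also that, for all bases and all $i\ne j$,
one has $m_{ij}m_{ji}\le3$ and $s_i$ does not change $m_{ji}$. Define
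$\kappa(\cD)$ as above, with $n_{ij}=2,3,4,6$ for $m_{ij}m_{ji}=0,1,2,3$.
If
\[
\sigma:=12\sum_{\cD}\frac{\kappa(\cD)}{|\Aut\cD|}
\]
is positive, then there are only finitely many bases.
\end{prop}

\begin{proof}
Take a triangle for each base $F$, with sides indexed by the elements of
$F$. Glue the side $\al_i$ of $F$ to the side $-\al_i$ of $s_iF$, matching
the corner $\{\al_i,\al_j\}$ with $\{\al_i',\al_j'\}$. If $s_i$ and $s_j$
are applied alternately, then $\{\al_i,\al_j\}$ runs through the $2n_{ij}$
bases of an ordinary root system of type $A_1\times A_1$, $A_2$, $B_2$ or
$G_2$. When this pair returns, the third vector has changed by an element
of $\Z\al_i+\Z\al_j$. That element is zero by Theorem~\ref{t-pos}, applied
to the first and to the last base. So one obtains a connected surface $X$
without boundary, with $2n_{ij}$ triangles at each vertex.

Let $\cG$ be the group of all $T\in GL_3(\Z)$ such that $Q\circ T=Q$ and
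$T(E)$ is a base. It acts on $X$. Its orbits on triangles correspond to
the diagrams $\cD$, with stabilizers $\Aut\cD$. The subgroup $\cG_0$ of
elements congruent to the identity modulo 3 has finite index, and it is
torsion free by Minkowski's lemma \cite{Min}. As all stabilizers are
finite, $X\to X/\cG_0$ is a covering of a closed surface. The count
leading to \eqref{e-euler} shows that $X/\cG_0$ has Euler characteristic
$[\cG:\cG_0]\,\sigma/24>0$. Hence it is a sphere or a projective plane,
and the covering is finite.
\end{proof}

\section{Arithmetic root systems of rank 2}\label{s-two}

Let $H$ be a plane spanned by roots of an arithmetic root system. List its
$2n$ roots in cyclic order as $\gamma_i$, with $\gamma_{i+n}=-\gamma_i$.
By Lemma~\ref{l-pairs} the simple pairs in $H$ are the sets
$\{\gamma_i,-\gamma_{i+1}\}$. Reflecting $\{\gamma_i,-\gamma_{i-1}\}$ at
$\gamma_i$ gives $\{-\gamma_i,\gamma_{i+1}\}$. Therefore
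\[
\gamma_{i-1}+\gamma_{i+1}=c_i\gamma_i,\qquad
c_i=m(\gamma_i,-\gamma_{i\pm1}).
\]
The \emph{cycle} $(c_1,\dots,c_n)$ of $H$ is thus found from the diagram
$[x,a,u]$ of any simple pair in $H$, by reflecting alternately at the two
vertices. Write $n=n[x,a,u]$. If a reflection preserves the labels of the
pair, then the cycle is symmetric about the corresponding entry.

\begin{lemma}\label{l-cycle}
{\rm(i)} One has $n\ge c_i+2$, and the average of the $c_i$ is $3-6/n$.

{\rm(ii)} For $n=2,3,4,5$ the cycle is $(0,0)$, $(1,1,1)$, $(1,2,1,2)$,
$(1,2,2,1,3)$, respectively, up to rotation. Two adjacent entries $1$
occur only for $n=3$.

{\rm(iii)} Repeatedly deleting an entry $1$ and lowering its two neighbors
by one never produces a cycle with all entries at least $2$.
\end{lemma}

\begin{proof}
For $n=2$ all $c_i$ vanish. For $n\ge3$ all are positive, and a longest
$\gamma_i$ has $c_i=1$ by the triangle inequality. Whenever $c_i=1$, one
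can remove $\pm\gamma_i$. Consecutive vectors then still form a basis of
$H\cap\Z^3$, and $c_{i\pm1}$ drop by one. This proves (iii). By induction
it also shows that there is a triangulation of a convex $n$-gon with $c_i$
triangles at the $i$-th vertex, which gives (i) and (ii).
\end{proof}

Only the following diagrams need to be excluded by calculating a cycle.

\begin{lemma}\label{l-forbidden}
Let $v\in R_3$. No simple pair has the diagram

{\rm(i)} $[t,v,-1]$ with $t\in R_9$ or $t^6=-1$, or

{\rm(ii)} $[t,\pm v,v]$ with $t^6=-1$.
\end{lemma}

\begin{proof}
In each case Lemma~\ref{l-cycle}(iii) will be violated.

(i) Reflection at $-1$ gives $[t',v^{-1},-1]$ with $t'=-tv$. If
$t\in R_9$, then $t'\in R_{18}$, and the cycle has period $m,1,m',1$ with
$m\ge3$ and $m'\ge6$. Deleting the ones, twice if $m=3$, leaves entries at
least 2. If $t,t'\in R_{12}$, the same holds with $m,m'\ge4$. By symmetry
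there remains $t\in R_4$. Successive reflections give
\[
[-tv,v^{-1},-1],\quad[t,v,-1],\quad[t,-v^{-1},-t],\quad[-1,v,-t],\quad
[-1,v^{-1},tv].
\]
At the labels $\pm tv\in R_{12}$ the entry is at least 4, and the
reflection preserves the diagram. So the cycle consists of blocks
$1,3,3,1$ separated by entries at least 4. Again, deleting the ones leaves
entries at least 2.

(ii) Put $c=\pm v$. At $v$ the entry is 2, and the reflection preserves
the diagram because $v^2c=\pm1$. If $t\in R_{12}$, then at $t$ the entry
is at least 2 and the diagram is preserved as well. If $t\in R_4$, then
the entry is 3 and the reflection gives $[t,-c^{-1},\pm tv]$. At
$\pm tv\in R_{12}$ the entry is at least 2 and the diagram is preserved.
In both cases the cycle has no entry smaller than 2.
\end{proof}

\section{Arithmetic root systems of rank 3}\label{s-three}

\begin{thm}[Heckenberger \cite{H07}]\label{t-main}
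Over a field of characteristic $0$, taking the generalized Dynkin diagram
gives a bijection from the twist equivalence classes of connected
arithmetic root systems of rank $3$ onto the diagrams in
Table~\ref{tab}. Two of these systems are Weyl equivalent if and only if
their diagrams occur in one row of the table for the same values of the
parameters.
\end{thm}

The rows, diagrams and parameters are those of \cite[Table 2]{H07}. The
column ``type'' lists $n_{12},n_{23},n_{13}$. The next column names the
diagrams obtained by $s_1,s_2,s_3$, up to renumbering. The last one gives
the number $\sigma$ of Proposition~\ref{p-finite}. The parameters $q,r,s$
lie in $k^*$.

{\small
\begin{longtable}{r|l|l|c|c|c}
\caption{Connected arithmetic root systems of rank 3}\label{tab}\\
row&parameters&diagrams&type&$s_1,s_2,s_3$&$\sigma$\\ \hline\hline
\endfirsthead
row&parameters&diagrams&type&$s_1,s_2,s_3$&$\sigma$\\ \hline\hline
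\endhead
1&$q\ne1$&a $[q,q^{-1},q,q^{-1},q]$&332&a a a&1\\ \hline
2&$q^2\ne1$&a $[q^2,q^{-2},q^2,q^{-2},q]$&342&a a a&1\\ \hline
3&$q^2\ne1$&a $[q,q^{-1},q,q^{-2},q^2]$&342&a a a&1\\ \hline
4&$q^2\ne1$&a $[-1,q^{-1},q,q^{-1},q]$&332&b a a&4\\
&&b $[-1,q,-1,q^{-1},q]$&332&a b b&\\ \hline
5&$q^4\ne1$&a $[-1,q^{-2},q^2,q^{-2},q]$&342&b a a&3\\
&&b $[-1,q^2,-1,q^{-2},q]$&342&a c b&\\
&&c $[q^2,q^{-2},-1,q^2,-q^{-1}]$&342&c b c&\\ \hline
6&$q^2\ne1$&a $[-1,q^{-1},q,q^{-2},q^2]$&342&b a a&3\\
&&b $[-1,q,-1,q^{-2},q^2]$&332&a c b&\\
&&c $[q,q^{-1},-1,q^2,-1\mid q^{-1}]$&333&c b b&\\ \hline
7&$q^2\ne1$, $q^3\ne1$&a $[-1,q^{-1},q,q^{-3},q^3]$&362&b a a&2\\
&&b $[-1,q,-1,q^{-3},q^3]$&332&a c b&\\
&&c $[q,q^{-1},-1,q^3,-1\mid q^{-2}]$&334&c b d&\\
&&d $[q^3,q^{-3},-1,q^2,-q^{-1}]$&342&d c d&\\ \hline
8&$q^2\ne1$&a $[q,q^{-1},-1,q,q^{-1}]$&332&a b a&6\\
&&b $[-1,q,-1,q^{-1},-1]$&332&c a d&\\
&&c $[-1,q^{-1},q,q^{-1},-1]$&332&b c b&\\
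&&d $[-1,q,q^{-1},q,-1]$&332&b d b&\\ \hline
9&$q,r,s\ne1$,&a $[q,q^{-1},-1,r^{-1},r]$&332&a c a&6\\
&pairwise distinct,&b $[q,q^{-1},-1,s^{-1},s]$&332&b c b&\\
&$qrs=1$&c $[-1,q,-1,r,-1\mid s]$&333&b a d&\\
&&d $[r,r^{-1},-1,s^{-1},s]$&332&d c d&\\ \hline
10&$q^2\ne1$, $q^3\ne1$&a $[q,q^{-1},-1,q^{-1},q]$&332&a c a&3\\
&&b $[q,q^{-1},-1,q^2,q^{-2}]$&332&b c b&\\
&&c $[-1,q,-1,q,-1\mid q^{-2}]$&333&b a b&\\ \hline
11&$\ze\in R_3$&a $[\ze,\ze^{-1},-1,\ze^{-1},\ze]$&332&a b a&1\\
&&b $[-1,\ze,-1,\ze,-1\mid\ze]$&333&a a a&\\ \hline
12&$\ze\in R_3$&a $[-\ze^{-1},-\ze,-\ze^{-1},-\ze,\ze]$&342&a a a&1\\ \hline
13&$\ze\in R_3\cup R_6$&a $[\ze,\ze^{-1},\ze,\ze^{-2},-1]$&342&a a b&1\\
&&b $[\ze,\ze^{-1},-\ze^{-1},\ze^2,-1]$&442&b b a&\\ \hline
14&$\ze\in R_3$&a $[-1,-\ze,-\ze^{-1},-\ze,\ze]$&342&b a a&3\\
&&b $[-1,-\ze^{-1},-1,-\ze,\ze]$&342&a c b&\\
&&c $[-\ze^{-1},-\ze,-1,-\ze^{-1},\ze^{-1}]$&342&c b c&\\ \hline
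15&$\ze\in R_3$&a $[-1,\ze^{-1},\ze,\ze,-1]$&342&b a d&2\\
&&b $[-1,\ze,-1,\ze,-1]$&332&a c a&\\
&&c $[\ze,\ze^{-1},-1,\ze^{-1},\ze\mid\ze^{-1}]$&333&c b c&\\
&&d $[-1,\ze^{-1},-\ze^{-1},\ze^{-1},-1]$&442&a d a&\\ \hline
16&$\ze\in R_3$&a $[-1,\ze^{-1},\ze,-\ze^{-1},-\ze]$&342&b c a&4\\
&&b $[-1,\ze,-1,-\ze^{-1},-\ze]$&332&a c b&\\
&&c $[\ze,\ze^{-1},-1,-\ze,-1\mid-1]$&334&a b d&\\
&&d $[\ze,-1,-1,-\ze^{-1},-\ze]$&432&e c d&\\
&&e $[\ze,-\ze^{-1},-\ze,-\ze^{-1},-\ze]$&432&d e e&\\ \hline
17&$\ze\in R_3$&a $[-1,-1,-1,\ze,-1]$&332&a h b&6\\
&&b $[-1,-1,\ze,\ze^{-1},-1]$&432&b c a&\\
&&c $[-\ze,-\ze^{-1},\ze,\ze^{-1},-1\mid-\ze^{-1}]$&433&c b d&\\
&&d $[-1,\ze,-1,-\ze,-1]$&332&g c e&\\
&&e $[-1,\ze,-\ze,-\ze^{-1},-1]$&432&f e d&\\
&&f $[-1,\ze^{-1},\ze^{-1},-\ze^{-1},-1]$&442&e f g&\\
&&g $[-1,\ze^{-1},\ze,-\ze,-1]$&342&d h f&\\
&&h $[-1,-1,-1,\ze^{-1},\ze\mid-\ze]$&334&i a g&\\
&&i $[-1,-1,-1,-\ze^{-1},\ze^{-1}]$&342&i h i&\\ \hline
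18&$\ze\in R_9$&a $[\ze,\ze^{-1},\ze,\ze^{-1},\ze^{-3}]$&342&a a b&1\\
&&b $[\ze,\ze^{-1},\ze^{-4},\ze^4,\ze^{-3}]$&442&b b a&\\ \hline
\end{longtable}
}

In the next five lemmata, $F$ is an arbitrarily numbered base of a
connected arithmetic root system.

\begin{lemma}\label{l-parity}
If $m_{32}\ge2$, then $m_{12}\le1$, and $m_{21}\le2$ holds in $s_1F$. If
in addition $b_{13}=1$, then $m_{21}\le2$ holds in $F$.
\end{lemma}

\begin{proof}
The vector $\al_2+2\al_3$ is a root. If $m_{12}\ge2$, then so is
$2\al_1+\al_2$. If $m_{12}=1$ and $m_{21}\ge3$ in $s_1F$, then so is
$-\al_1+3(\al_1+\al_2)=2\al_1+3\al_2$. In either case
Lemma~\ref{l-pairs}(i) gives a simple pair of vectors which are congruent
modulo 2. This is impossible in a basis of $\Z^3$. If $b_{13}=1$, then
$s_1$ does not change $m_{32}$, and the first assertion applies to $s_1F$.
\end{proof}

\begin{lemma}\label{l-power}
If $F=[u,u^{-1},u,b,y]$ and $u\ne-1$, then $b$ is a power of $u$.
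\end{lemma}

\begin{proof}
Otherwise $u$ has finite order $N\ge3$. In $s_2F$ one has $q_1=q_2=u$,
$b_{13}=b/u$ and $b_{23}=u^2/b$. Hence $m_{13}=m_{23}=N-1\ge2$ there,
contrary to Lemma~\ref{l-parity}.
\end{proof}

\begin{lemma}\label{l-triangle}
If $F$ is a triangle with $q_2\in R_3$ and $b_{23}^3\ne1$, then
$q_2b_{12}=1$ and $b_{12}b_{13}b_{23}=1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-pairs} to the simple pair $\{\al_2,\al_1+\al_3\}$.
Since $q_2\in R_3$, the vector $\al_1+j\al_2+\al_3$ is not a root for
$j\ge3$. So for $1\le i\le m_{21}$ the sum of the simple pair
$\{\al_1+i\al_2,\,2\al_2+\al_3\}$ is not a root, and therefore
\[
1=B(\al_1+i\al_2,2\al_2+\al_3)=b_{12}^2b_{13}(q_2b_{23})^i .
\]
As $q_2b_{23}\ne1$, this forces $m_{21}=1$, that is, $q_2b_{12}=1$. The
case $i=1$ now gives the second equation.
\end{proof}

\begin{lemma}\label{l-five}
No plane has $n=5$.
\end{lemma}

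\begin{proof}
Otherwise choose $F$ such that $m_{23}$ and $m_{32}$ are the two entries 2
in the cycle $(1,2,2,1,3)$. Let $[v,b,y]$ be the diagram of
$\{\al_2,\al_3\}$. Neither reflection preserves it, so $v,y\in R_3$ and
$b^3\ne1$. Reflection at $v$ gives $[v,(vb)^{-1},vb^2y]$, where the entry
at the last vertex is 1. Since $by\ne1$, this means $vb^2y=-1$. Hence
$b^6=-1$, and $t:=Q(\al_2+\al_3)=vby$ satisfies $t^6=-1$.

If $F$ were a triangle, then Lemma~\ref{l-triangle} at the vertices 2 and
3 would give $b_{12},b_{13}\in R_3$ and thus $b^3=1$. So by symmetry
$F=[x,a,v,b,y]$. By Lemma~\ref{l-parity}, $x=-1$ or $x=a^{-1}$.

Suppose that $av=1$. Lemma~\ref{l-power} excludes $x=v$. For $x=-1$ the
simple pair $\{\al_2+\al_3,\al_1\}$ has the diagram $[t,v^{-1},-1]$,
contrary to Lemma~\ref{l-forbidden}(i).

Hence $m_{21}=2$, in $F$ and in $s_2F$. By Lemma~\ref{l-triangle}, $s_2F$
is not a triangle. By \eqref{e-refl} this means $(avb)^2=1$, so $a^6=-1$.
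If $x=-1$, then in $s_1F$ one has $m_{21}=m(-av;a^{-1})>2$ by
\eqref{e-small}, contrary to Lemma~\ref{l-parity}. If $x=a^{-1}$, then the
simple pair $\{\al_2+\al_3,\al_1+\al_2\}$ has the diagram $[t,\pm v,v]$,
contrary to Lemma~\ref{l-forbidden}(ii).
\end{proof}

\begin{lemma}\label{l-three}
If $F=[-1,u^{-1},u,b,b^{-1}]$ with $u\in R_3$ and $b^3\ne1$, then $b=-1$
or $b=-u^{-1}$.
\end{lemma}

\begin{proof}
In $s_2F$ one has $m_{23}=2$, $q_1=-1$, $b_{13}=b/u$ and $q_3=ub$. By
Lemma~\ref{l-parity}, with 2 and 3 exchanged, $m_{31}\le2$ holds in
$s_1s_2F$. That is, $m(-b^2;u/b)\le2$. By \eqref{e-small} either the claim
holds, or $b\in R_9$, or $b^6=-1$. In the last two cases the simple pair
$\{2\al_2+\al_3,\al_1\}$, with diagram $[ub,u,-1]$, contradicts
Lemma~\ref{l-forbidden}(i).
\end{proof}

Theorem~\ref{t-main} is the conjunction of the following two statements.

\begin{thm}\label{t-finite}
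Every diagram in Table~\ref{tab} gives an arithmetic root system. For
fixed parameters, the diagrams of a row form one Weyl equivalence class.
\end{thm}

\begin{proof}
The columns ``type'' and ``$s_1,s_2,s_3$'' follow by substitution in the
definition of $m_{ij}$ and in \eqref{e-refl}. Here the digits $2,3,4,6$
record $m_{ij}m_{ji}=0,1,2,3$. For instance, at vertex 2 of 16a one has
$m_{21}=1$, $p_1=1$, $m_{23}=2$ and $p_3=-\ze$. The reflection is
$[-1,\ze^{-1},\ze,-1,-1\mid-\ze]$, which is 16c. These columns show that
all reflections are defined, and that each row is closed and connected
under them. This proves fullness and the second assertion.

An edge with $m_{ij}=m_{ji}=1$ keeps this property under $s_i$, by
\eqref{e-refl}. The only edge with $m_{ij}m_{ji}=3$, in 7a, is preserved
by both of its reflections. Since reflections are involutions, they also
preserve $m_{ij}m_{ji}=2$. Thus $s_i$ never changes $m_{ji}$.

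The number $12\kappa$ is $2$ for type 332, $1$ for 342 and 432, $0$ for
362, 442 and 333, and $-1$ for 334 and 433. The diagrams in a row are
pairwise non-isomorphic. Among those with $\kappa\ne0$, only the symmetric
chains 1a, 8c, 8d, 10a, 11a and 15b have a nontrivial automorphism group,
which has order 2. This gives the column $\sigma$. All its entries are
positive, so Proposition~\ref{p-finite} applies.
\end{proof}

\begin{thm}\label{t-complete}
The diagram of any connected arithmetic root system of rank $3$ occurs in
Table~\ref{tab}.
\end{thm}

\begin{proof}
By Theorem~\ref{t-finite} it is enough to find one base whose diagram
occurs in the table. Lemma~\ref{l-five} will be used throughout in the
form: $n>4$ implies $n\ge6$.

Call a vertex \emph{odd} if its label is $-1$ and some edge at it has a
label other than $-1$. Such a vertex remains odd under its own reflection.
Thus the reflections at odd vertices divide the bases into classes. Let
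$\kappa(\cK)$ be the sum of the curvatures in a class $\cK$. By
\eqref{e-euler} one can fix a class with
\[
\kappa(\cK)>0 .
\]

One calculation is needed twice. Let $F=[-1,u^{-1},u,b,y]\in\cK$ with
$u\ne-1$. Then $\cK$ also contains
\begin{equation}\label{e-class}
s_1F=[-1,u,-1,b,y],\qquad s_2s_1F=[u,u^{-1},-1,b^{-1},-by\mid ub].
\end{equation}
Put $\nu_1=n[u,b,y]$, $\nu_2=n[-1,b,y]$ and $\nu_3=n[u,ub,-by]$, so that
$\nu_3=2$ if $ub=1$. The curvatures of these three bases add up to
\begin{equation}\label{e-sum}
\Bigl(\frac1{\nu_1}-\frac16\Bigr)+\Bigl(\frac1{\nu_2}-\frac16\Bigr)
+\Bigl(\frac1{\nu_2}+\frac1{\nu_3}-\frac23\Bigr)
=\frac1{\nu_1}+\frac2{\nu_2}+\frac1{\nu_3}-1 .
\end{equation}
If $y\ne-1$ and $by\ne1$, there are no further odd vertices, and
\eqref{e-sum} equals $\kappa(\cK)$.

\medskip
Step 1. \textit{The theorem holds if $\cK$ contains
$F=[x,u^{-1},u,u^{-1},y]$ with $x\in\{u,-1\}$.}

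Suppose that $m_{32}\ge3$. If $x=u$, then $\cK=\{F\}$ and $n_{23}\ge6$.
Otherwise \eqref{e-sum} equals $\kappa(\cK)$, with $\nu_1,\nu_2\ge6$ and
$\nu_3=2$. Both cases give $\kappa(\cK)\le0$. Hence $m_{32}\le2$.

By \eqref{e-small}, either $y=u$, $y=-1$ or $y^2=u$, or else $y\in R_3$
and $u^3\ne1$. In the last case $s_3F=[x,u^{-1},y/u,u/y,y]$, and
Lemma~\ref{l-parity} gives $m(y/u;u^{-1})\le2$. So $y=u^2$, $y=-u$ or
$y^2=u^3$. The outcome is the following, with $y\in R_3$ in the last three
columns.
\[
\begin{array}{c|ccc|ccc}
&y=u&y=-1\ne u&y^2=u&u=-y^{-1}&u=-y&u\in R_9,\ y=u^{-3}\\ \hline
x=u&\text{1a}&\text{4a}&\text{2a}&\text{12a}&\text{16e}&\text{18a}\\
x=-1\ne u&\text{4a}&\text{8c}&\text{5a}&\text{14a}&*&**
\end{array}
\]
In case $*$, the third vertex of $s_2s_1F$ has label 1 and lies on an
edge, contrary to fullness. In case $**$, one has $m_{32}=m(-u^{-4};u)=16$
in $s_2s_1F$. Thus $\nu_2\ge18$, and \eqref{e-sum} gives
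$\kappa(\cK)\le\frac14+\frac19-\frac12<0$.

\medskip
Step 2. \textit{The theorem holds if $\cK$ contains $F=[u,u^{-1},u,b,y]$
with $u\ne-1$, $ub\ne1$ and $n_{23}\le4$.}

Here $m_{23}=2$ and $m_{32}=1$, and $b=u^{-2}$ by Lemma~\ref{l-power}. If
$y=b^{-1}$, then $F$ is 3a. Otherwise $y=-1\ne b$, and $\cK$ consists of
$F$ and $s_3F=[u,u^{-1},-u^{-1},u^2,-1]$. So $\kappa(\cK)=1/\nu-1/6$ with
$\nu=n[u,u^{-1},-u^{-1}]$. Therefore $\nu\le4$ and
$m(-u^{-1};u^{-1})\le2$. Since $u^2\ne-1$, this means
$u\in R_3\cup R_6$, and $F$ is 13a.

\medskip
Step 3. \textit{The theorem holds if $\cK$ contains $F=[-1,u^{-1},u,b,y]$
with $u\ne-1$ and $ub\ne1$.}

Here $m_{23}\ge2$, so $\nu_1\ge4$; moreover $\nu_3\ge3$. If $m_{32}\ge2$,
then $\nu_1\ge6$ and $\nu_2\ge4$, and \eqref{e-sum} gives
$\kappa(\cK)\le\frac16+\frac12+\frac13-1=0$. Hence $m_{32}=1$ and
$\nu_2=3$. Two cases remain.

(a) Let $y=b^{-1}$. If $b$ is a power of $u$, then the cycle of $[u,b,y]$
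has period $m_{23},1$. So $m_{23}\le3$ by Lemma~\ref{l-cycle}(iii), and
$F$ is 6a or 7a. Otherwise $u$ has finite order $N\ge3$ and $b^N\ne1$. For
$N=3$, Lemma~\ref{l-three} shows that $F$ is 17b or 16a. For $N\ge4$ one
has $\nu_1,\nu_3\ge N+1$, hence $\nu_1,\nu_3\ge6$. The class consists of
$F$, the two bases \eqref{e-class}, and $s_3s_2s_1F$, which after
renumbering is $[b^{-1},b,-1,(ub)^{-1},-u^2b]$. The last base has
curvature $1/\nu_3-1/6$. Thus
$\kappa(\cK)=1/\nu_1+2/\nu_3-1/2\le0$, a contradiction.

(b) Let $y=-1\ne b$. The class consists of $F$, the two bases
\eqref{e-class}, and
\[
s_3F=[-1,u^{-1},-ub,b^{-1},-1],\qquad s_1s_3F=[-1,u,b,b^{-1},-1].
\]
With $\nu_4=n[b,u,-1]\ge4$, these two have curvatures
$1/\nu_1+1/\nu_4-1/2$ and $1/\nu_4-1/6$. Hence
\[
\kappa(\cK)=\frac2{\nu_1}+\frac2{\nu_4}+\frac1{\nu_3}-1 ,
\]
and $\nu_1$ or $\nu_4$ equals 4. Replacing $F$ by $s_1s_3F$, read
backwards, exchanges $u$ and $b$. So assume that $\nu_1=4$. Then
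$m(u;b)=m(-ub;b^{-1})=2$. By \eqref{e-small}, either $u^2b=1$, or both $u$
and $-ub$ lie in $R_3$. In the second case $b=-u$, and $s_1F$ is 17d.

Let $b=u^{-2}$. Positivity of $\kappa(\cK)=2/\nu_4+1/\nu_3-1/2$ requires
$\nu_4\le4$ or $\nu_3\le4$. Thus $m(b;u)\le2$ or $m(b;u^{-1})\le2$, and
\eqref{e-small} gives $u\in R_3\cup R_6\cup R_5$. For $u\in R_3$ the base
$F$ is 15a, and for $u\in R_6$ the base $s_1F$ is 17d with $\ze=b$. For
$u\in R_5$ one has $m(b;u)=3$ and $m(-ub;u^{-1})=4$, and both of these
reflections preserve the labels of their pair. So the cycle of $[b,u,-1]$
has period $3,1,4,1$, and $\nu_4=8$ by Lemma~\ref{l-cycle}(i). Also
$\nu_3\ge4$, since $m(b;u^{-1})=2$. This gives the contradiction
$\kappa(\cK)\le0$.

\medskip
Step 4. \textit{The theorem holds if $\cK$ contains
$F=[a^{-1},a,-1,b,y]$.}

For $a=b=-1$, Step 1 applies. Otherwise $\cK$ contains
\[
s_2F=[-1,a^{-1},-1,b^{-1},-by\mid ab].
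\]
If $ab=1$, then Step 1 applies to $s_1s_2F=[-1,b^{-1},b,b^{-1},-by]$. Let
$ab\ne1$. If $by=1$, then $s_2F$ is a triangle with vertex labels $-1$
whose edge labels have product 1. This is 9c, 10c or 11b. So let also
$by\ne1$. After renumbering, $s_1s_2F$ is
\[
F'=[a^{-1},a,-1,b',y'],\qquad b'=(ab)^{-1},\quad y'=ab^2y,
\]
and again $ab'\ne1$ and $b'y'\ne1$. If $y=-1$, then Step 3 applies to
$s_3F=[a^{-1},a,b,b^{-1},-1]$, read backwards. The case $y'=-1$ is the
same. Otherwise $\cK=\{F,s_2F,F'\}$, and both $\nu=n[-1,b,y]$ and
$\nu'=n[-1,b',y']$ are at least 4. Then
$\kappa(\cK)=2/\nu+2/\nu'-1\le0$, a contradiction.

\medskip
It remains to see that one of the steps applies. The class $\cK$ contains
a base $F$ with $\kappa(F)>0$. Its diagram is connected, so after
renumbering it is a chain $[x,a,u,b,y]$ with $n_{12}=3$ and $n_{23}\le4$.
Thus $x,u\in\{-1,a^{-1}\}$. If $x=a^{-1}$ and $u=-1$, use Step 4. If
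$x=u=a^{-1}\ne-1$, use Step 1 or Step 2. Otherwise $x=-1\ne a$. Then
vertex 1 is odd, and Step 1 or Step 3 applies to $F$ or to $s_1F$.
\end{proof}

\begin{rem}
The table in \cite{H07} also records the group $\cG$ from the proof of
Proposition~\ref{p-finite}. It can be recovered from $\sigma$. By
\eqref{e-euler}, $|\cG|=48/\sigma$. Since $-E$ is a base,
$\cG=\{\pm1\}\times\cG^+$ with $\cG^+\subset SL_3(\Z)$. A finite subgroup
of $SL_3(\Z)$ is cyclic of order $1,2,3,4$ or $6$, dihedral of order
$4,6,8$ or $12$, tetrahedral, or octahedral. So $\cG^+$ is octahedral for
$\sigma=1$, and dihedral of order 8 for $\sigma=3$. The reflections which
preserve 4a, 7a, 15c and 16e show that $\cG^+$ contains $S_3$ in these
rows, so it is dihedral of order $24/\sigma$. Those which preserve 8a, 9a
and 17i give two distinct involutions, so $\cG^+\cong\Z_2^2$ in these
rows. This agrees with \cite{H07}.
\end{rem}

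\end{document}
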